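\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\id}{\operatorname{id}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}

\title{Flotation Rigidity and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a convex polytope in $\R^d$, $d\ge2$, of density
$\delta\ne\frac12$ can be recovered from its flotation surface, given only
as a set of points. In the plane, the liquid-level function of a polygon
of such a density determines it among all convex bodies of that density.
For two arbitrary convex bodies uniqueness fails: for almost every $\delta$
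there are distinct planar convex bodies with equal areas and the same
liquid lines, hence with the same floating body. At density $\frac12$ and
for $d\ge3$, we prove uniqueness for every polytope that has no two opposite
ridges in a common halving hyperplane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How much does the way a body floats reveal about its shape? We study this
inverse problem for convex bodies of a single uniform density.

Let $K\subset\R^d$, $d\ge2$, be a convex body and let $\delta\in(0,1)$.
For $\theta\in\Sp^{d-1}$, the \emph{liquid level} $t_K(\theta,\delta)$ is
defined by
\[
|K\cap\{x:x\cdot\theta\ge t_K(\theta,\delta)\}|_d=\delta|K|_d .
\]
Let $H_K(\theta)=\{x:x\cdot\theta=t_K(\theta,\delta)\}$ be the
\emph{liquid hyperplane}, and let $c_K(\theta)$ be the centroid of
$K\cap H_K(\theta)$. By Dupin's theorem, the envelope of the liquid
hyperplanes is the \emph{flotation surface}
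\[
K_{[\delta]}=\{c_K(\theta):\theta\in\Sp^{d-1}\}.
\]
The intersection of the half-spaces
$\{x\cdot\theta\le t_K(\theta,\delta)\}$ is the convex floating body
\cite{SW}.

Dann, Herscovici and Myroshnychenko \cite[Theorem~1]{DHM} proved that two
convex polytopes with the same function $t(\cdot,\delta)$ coincide, as do
their densities, unless both densities equal $\frac12$. This theorem has
three restrictions. The data are oriented and parametrized by the normal,
both bodies are polytopes, and the density $\frac12$ is excluded. We treat
these restrictions in turn.

The set $P_{[\delta]}$ does not record which side of a tangent hyperplane
is submerged. Nor does it list the liquid hyperplanes, since an open set of
directions can be collapsed to one point, as happens for prisms. It still
determines the polytope.

\begin{theorem}\label{thm:set}
Let $P,Q\subset\R^d$, $d\ge2$, be full-dimensional convex polytopes, and
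let $\delta_1,\delta_2\in(0,1)\setminus\{\frac12\}$. If
$P_{[\delta_1]}=Q_{[\delta_2]}$ as subsets of $\R^d$, then $P=Q$ and
$\delta_2\in\{\delta_1,1-\delta_1\}$.
\end{theorem}

This contains the theorem of \cite{DHM}. The ambiguity in the density is
unavoidable, because $P_{[\delta]}=P_{[1-\delta]}$.

Extensions beyond polytopes are raised as a question in \cite{DHM}; bodies
with a spherical floating body were studied in \cite{KO}. For a planar
body $K$, the \emph{chord map} sends the initial point of each submerged
boundary arc to its terminal point. It is a homeomorphism of $\partial K$.
When $K_{[\delta]}$ is convex, it is the restriction of the outer billiard
map to an invariant curve \cite{GK}.

\begin{theorem}\label{thm:plane}
Let $K,L\subset\R^2$ be convex bodies, let $\delta\ne\frac12$, and suppose
that $t_K(\cdot,\delta)=t_L(\cdot,\delta)$. Then $|K|_2=|L|_2$. Moreover,
$K=L$ in each of the following cases:
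\begin{enumerate}[label=(\roman*)]
\item $K$ is a polygon;
\item the chord map of $K$ has irrational rotation number.
\end{enumerate}
\end{theorem}

Nothing but convexity is assumed of $L$. For every $K$, case (ii) occurs
for uncountably many densities. One might therefore expect every convex
body to be determined by its liquid-level function at a prescribed density
$\delta\ne\frac12$. This is false.

\begin{theorem}\label{thm:counter}
For almost every $\delta\in(0,1)$ there are convex bodies $K\ne L$ in
$\R^2$, arbitrarily close to a disc, such that
\[
|K|_2=|L|_2\qquad\text{and}\qquad
t_K(\theta,\delta)=t_L(\theta,\delta)\quad\text{for all }\theta\in\Sp^1 .
\]
\end{theorem}

Thus a convex body is not determined by one flotation surface or one convex
floating body, even if both its volume and the cut-off volume are known.

At density $\frac12$, all bodies symmetric about a given point have the
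same liquid hyperplanes. In the plane, Fechtor-Pradines \cite{FP} showed
that polygons without parallel sides are characterized by their halving
lines. We obtain a result in higher dimensions. A \emph{ridge} is a face of
dimension $d-2$, and each ridge lies in exactly one hyperplane halving the
volume. Call a ridge \emph{balanced} if this hyperplane contains a second
ridge with the opposite normal cone.

\begin{theorem}\label{thm:half}
Let $P,Q\subset\R^d$, $d\ge3$, be full-dimensional convex polytopes with
$t_P(\cdot,\frac12)=t_Q(\cdot,\frac12)$. Then every ridge of $P$ that is
not balanced is contained in a ridge of $Q$. If $P$ has no balanced ridge,
then $P=Q$.
\end{theorem}

The last assertion applies, for instance, whenever $P$ has at most one pair
of parallel facets. The first shows that if $P\ne Q$, then one of the two
polytopes has a vertex at which all ridges are balanced, as they are in a
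centrally symmetric polytope.

Two questions are left open. We do not know whether central symmetry is the
only obstruction in Theorem~\ref{thm:half}. We also do not know whether
Theorems~\ref{thm:plane}(i) and~\ref{thm:counter} extend to $d\ge3$.

\section{Preliminaries}

We write $|\cdot|_k$ for $k$-dimensional volume and omit the index for
areas in the plane. When $K$ and $\delta$ are fixed, we put
$h=h_K=t_K(\cdot,\delta)$ and extend $h$ to be positively homogeneous of
degree one. The cap volume $V_K(\theta,t)=|K\cap\{x\cdot\theta\ge t\}|_d$
is $C^1$ at hyperplanes $H=\{x\cdot\theta=t\}$ meeting $\inter K$. For unit
$\theta$ and $u\perp\theta$,
\begin{equation}\label{eq:dV}
\partial_tV_K=-|K\cap H|_{d-1},\qquad
D_\theta V_K[u]=\int_{K\cap H}x\cdot u\,dx .
\end{equation}
Consequently $h\in C^1$ and $c_K=\nabla h$; see \cite[Lemma~1]{DHM}.

Since $t_K(-\theta,1-\delta)=-t_K(\theta,\delta)$, we may always assume
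$\delta\le\frac12$. If $\delta<\frac12$, then
\begin{equation}\label{eq:width}
h(\theta)+h(-\theta)>0 .
\end{equation}
In that case $\theta\mapsto H_K(\theta)$ embeds the sphere in the space of
unoriented hyperplanes.

We use the following facts from \cite[Lemmas 1 and 2 and their proofs]{DHM}.

\begin{lemma}\label{lem:DHM}
Let $P\subset\R^d$ be a full-dimensional convex polytope and
$\delta\in(0,1)$.
\begin{enumerate}[label=(\roman*)]
\item If $H_P(\theta)$ contains no vertex, then $h$ is analytic at $\theta$.
\item For each vertex $v$, the set
$Z_v=\{\theta\in\Sp^{d-1}:v\in H_P(\theta)\}$ is a nonempty compact $C^1$
hypersurface of the sphere, with normal $c_P(\theta)-v$.
\item If $v$ is the only vertex in $H_P(\theta_0)$, then near $\theta_0$
there are two distinct analytic functions $h_\pm$ that agree with $h$ on
the two sides of $Z_v$.
\item Let $d=2$. While the liquid chord joins the interiors of two fixed
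sides, $c_P$ is constant if these sides are parallel. Otherwise it runs
regularly along a hyperbola whose asymptotes contain the two sides.
\end{enumerate}
\end{lemma}

For a pointed polyhedral cone $C$, the integral
$\int_Ce^{\theta\cdot y}dy$, taken in the span of $C$, extends to a nonzero
rational function $A_C(\theta)$. It is additive under subdivisions of $C$.
If $C$ has independent generators $e_1,\dots,e_k$, then
\begin{equation}\label{eq:simplicial}
A_C(\theta)=|\det(e_1,\dots,e_k)|\prod_{i=1}^k(-\theta\cdot e_i)^{-1}.
\end{equation}
Let $A_v$ be this function for the cone of $P$ at the vertex $v$. The
formula of Brion and Lawrence \cite{Br,La} states that, for generic
$\theta$,
\begin{equation}\label{eq:lawrence}
d!\,V_P(\theta,t)=\sum_{v}A_v(\theta)\,(v\cdot\theta-t)_+^d .
\end{equation}
Letting $t\to-\infty$ gives $\sum_vA_v=0$ for every polytope of positive
dimension. The formula also shows that $h_P$ and $c_P$ are semialgebraic.
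We use the standard dimension theory of semialgebraic sets \cite{BCR}. We
also use Hardt's theorem: a continuous semialgebraic map is a trivial
fibration over each piece of a finite semialgebraic partition of its image.

\section{Uniqueness from the flotation surface as a point set}

In this section $\delta_1,\delta_2<\frac12$ and
$\Gamma=P_{[\delta_1]}=Q_{[\delta_2]}$. Call $\theta$ \emph{regular} for
$P$ if $H_P(\theta)$ contains no vertex and $Dc_P(\theta)$ has rank $d-1$.
Let $\mathcal N_P$ be the closure of the set of unoriented hyperplanes
$H_P(\theta)$ with $\theta$ regular. These are the liquid hyperplanes that
can be read off from $\Gamma$.

\begin{lemma}\label{lem:visible}
For a dense set of regular directions $\theta$ of $P$, there is a regular
direction $\theta'$ of $Q$ such that $c_P$ near $\theta$ and $c_Q$ near
$\theta'$ parametrize the same germ of a hypersurface, and
$H_P(\theta)=H_Q(\theta')$. In particular, $\mathcal N_P=\mathcal N_Q$.
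\end{lemma}

\begin{proof}
Let $B\subset\Gamma$ consist of the points near which $\Gamma$ is not a
$C^1$ hypersurface, together with the images under $c_Q$ of the nonregular
directions of $Q$. By Sard's theorem, $B$ is a semialgebraic set of
dimension at most $d-2$. Hence $c_P(\theta)\notin B$ for a dense set of
regular $\theta$. For such $\theta$ we have $c_P(\theta)=c_Q(\theta')$ with
$\theta'$ regular, and both maps parametrize $\Gamma$ near this point.
Homogeneity gives $\theta\cdot Dc_P(\theta)=0$, so $H_P(\theta)$ is the
tangent hyperplane of $\Gamma$. The same holds for $H_Q(\theta')$. Thus
$\mathcal N_P\subset\mathcal N_Q$, and equality follows by symmetry.
\end{proof}

In both cases below we prove that $P=Q$ and that $\mathcal N_P$ is
nonempty. A common liquid hyperplane then gives $\delta_1=\delta_2$.

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:set} for $d=2$}{Proof of Theorem 1 in the plane}}
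A hyperbolic arc determines its asymptotes. By Lemmas~\ref{lem:DHM}(iv)
and~\ref{lem:visible} and by continuity, $P\cap H=Q\cap H$ for all
$H\in\mathcal N_P$.

A vertex $v$ of $P$ is the initial point of one submerged arc and the
terminal point of another. By \eqref{eq:width}, the two liquid lines are
distinct. If one of them is not in $\mathcal N_P$, then the nearby chords
on both sides of it join parallel sides. Its other endpoint is then the
common point of the two sides opposite and parallel to the sides at $v$.
This can happen for only one of the two lines, so $v\in Q$. Hence
$P\subset Q$, and $P=Q$ by symmetry. \qed

\subsection{\texorpdfstring{Proof of Theorem~\ref{thm:set} for $d\ge3$}{Proof of Theorem 1 in higher dimensions}}
As in \cite{DHM}, a vertex will be detected by a failure of analyticity.
The new point is that part of $Z_v$ is visible in $\Gamma$.

\begin{lemma}\label{lem:gauss}
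For every vertex $v$ of $P$, the Gauss map
$\nu=(c_P-v)/\|c_P-v\|$ of $Z_v$ is an analytic immersion on some nonempty
open subset of $Z_v$.
\end{lemma}

\begin{proof}
Otherwise $\nu(Z_v)$ has dimension $k\le d-3$. By Hardt's theorem, there is
a connected smooth $k$-manifold $B$, open in $\nu(Z_v)$, over which $\nu$
is trivial. On $\nu^{-1}(B)$ the map $\nu$ is open, so it is smooth of rank
$k$ on a dense subset. There, differentiating $\theta\cdot\nu=0$ along
$Z_v$ gives $\theta\cdot d\nu=0$. By continuity, every $\theta\in\nu^{-1}(b)$
with $b\in B$ lies in
\[
\Sigma_b=\Sp^{d-1}\cap b^\perp\cap(T_bB)^\perp ,
\]
a great sphere of dimension $d-2-k\ge1$. These spheres form a bundle over
$B$ whose total space is a connected $(d-2)$-manifold. The map
$\theta\mapsto(\nu(\theta),\theta)$ from $\nu^{-1}(B)$ to this manifold is
continuous, injective and proper. By invariance of domain it is onto. Thus
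$Z_v$ contains a pair of antipodal points, contrary to \eqref{eq:width}.
\end{proof}

Fix a vertex $v$ of $P$ and an open set $Y\subset Z_v$ as in the lemma. No
open part of $Y$ lies in a great hypersphere. After shrinking $Y$, we may
therefore assume that for $\theta\in Y$ the hyperplane $H_P(\theta)$
contains no vertex of $P$ or $Q$ other than $v$.

Restrict the functions $k_\pm(\theta)=h_\pm(\theta)-v\cdot\theta$ to an
affine hyperplane tangent to the sphere at a point of $Y$. In this chart
the rank of $Dc_P$ is that of the corresponding Hessian $D^2k_\pm$. The set
$Y$ becomes the regular level set $\{k_-=0\}$. It has nonzero Gauss
curvature, since central projection preserves this property. Equivalently,
\[
G=(\nabla k_-)^T\operatorname{adj}(D^2k_-)\,\nabla k_-\ne0\quad\text{on }Y .
\]
Shrinking $Y$ again, we can write $k_+-k_-=ak_-^m$, where $a$ is analytic
and has no zeros. Here $m\ge2$, because $h\in C^1$. Then
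\[
\det D^2k_+-\det D^2k_-=m(m-1)\,aG\,k_-^{m-2}+O(k_-^{m-1}).
\]
So at least one of the two analytic determinants is not identically zero.
Hence regular directions accumulate at any $\theta_0\in Y$, and
$H_P(\theta_0)\in\mathcal N_P=\mathcal N_Q$. Write
$H_P(\theta_0)=H_Q(\sigma\theta_0)$ with $\sigma=\pm1$.

Suppose that $v$ is not a vertex of $Q$. Then $h_Q$ is analytic near
$\sigma\theta_0$. Since $H_Q$ is an embedding, regular directions of $Q$
accumulate at $\sigma\theta_0$, and by analyticity they are dense nearby.
Thus $H_Q(\sigma\theta)\in\mathcal N_Q=\mathcal N_P$ for all $\theta$ near
$\theta_0$. Since $H_P$ is an embedding,
$h_P(\theta)=\sigma h_Q(\sigma\theta)$ near $\theta_0$. This makes $h_P$
analytic at $\theta_0$, contrary to Lemma~\ref{lem:DHM}(iii). So every
vertex of $P$ is a vertex of $Q$, and $P=Q$ by symmetry. \qed

\section{Uniqueness among planar convex bodies}

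Let $\delta<\frac12$, and let $K,L\subset\R^2$ have the same liquid-level
function. Put
\[
\theta(\ph)=(\cos\ph,\sin\ph),\qquad u(\ph)=(-\sin\ph,\cos\ph),
\]
and regard $h$ as a function of $\ph$. The liquid chords of both bodies
have the midpoint $m=h\theta+h'u$. The endpoints of the chord of $K$ are
$x_K^\pm=m\pm r_Ku$, where $r_K>0$. Each of $x_K^\pm$ parametrizes
$\partial K$ once. The chord map becomes the circle homeomorphism $g_K$
defined by
\begin{equation}\label{eq:chordmap}
x_K^-(g_K\ph)=x_K^+(\ph).
\end{equation}

For $x\in\R^2$ put $\Omega_x=\{\ph:x\cdot\theta(\ph)>h(\ph)\}$. The
derivative of $x\cdot\theta-h$ is $(x-m)\cdot u$. So all zeros of this
function are simple when $x\notin\inter(K\cap L)$. Their number is constant
on this connected set, and it equals two on $\partial K$. For such $x$, and
for nearby points, we therefore have
\[
\Omega_x=(\ph_1(x),\ph_2(x)),\qquad x=m(\ph_1)+su(\ph_1),\quad s>0 .
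\]
By \eqref{eq:width}, $\ph_2-\ph_1<\pi$. In particular
$\ph<g_K\ph<\ph+\pi$. Since $u(\ph_1)\cdot\theta(\ph_2)>0$, the angle
$\ph_2$ increases strictly with $s$ when $\ph_1$ is fixed. Hence
\begin{equation}\label{eq:inside}
x\in\inter K\iff\ph_2<g_K\ph_1,\qquad x\notin K\iff\ph_2>g_K\ph_1,
\end{equation}
and likewise for $L$.

The next lemma averages caps along orbits of the chord map. A related
comparison of nested bodies is due to Fruchard and Magazinov \cite{FM}. The
bound at interior points is Katona's circle argument \cite{Ka}.

\begin{lemma}\label{lem:area}
We have $|K|=|L|$, and $r_K=r_L$ on the support of every $g_K$-invariant
probability measure $\mu$.
\end{lemma}

\begin{proof}
Write $g=g_K$. The number $\rho=\mu([\ph,g\ph))=\mu((\ph,g\ph])$ does not
depend on $\ph$; it is the rotation number. Put $F(x)=\mu(\Omega_x)$. By
Fubini's theorem,
\[
\int_KF=\delta|K|,\qquad\int_LF=\delta|L| .
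\]
By \eqref{eq:inside}, $F\ge\rho$ outside $K$. Now let $x\in\inter K$ and
$\ph_0\in\Omega_x$. Two caps containing $x$ in their interiors have
overlapping boundary arcs. Thus $\Omega_x\subset(g^{-1}\ph_0,g\ph_0)$ and
$\Omega_x\cap g\Omega_x=\emptyset$. The sets
$g(\Omega_x\cap(g^{-1}\ph_0,\ph_0))$ and $\Omega_x\cap[\ph_0,g\ph_0)$ are
then disjoint subsets of $[\ph_0,g\ph_0)$. Hence $F\le\rho$ on $\inter K$.

Let $\ph_0\in\operatorname{supp}\mu$ and $y=x_K^+(\ph_0)$. The two liquid
lines through $y$ are transverse, so $(\ph_1,\ph_2)$ are coordinates near
$y$. Also $g\ph_0\in\operatorname{supp}\mu$. In the quadrant $\ph_1>\ph_0$,
$\ph_2<g\ph_0$ we therefore have $F=\rho-\mu([\ph_2,g\ph_1])<\rho$. In the
opposite quadrant, $F=\rho+\mu((g\ph_1,\ph_2))>\rho$. The first quadrant
lies in $K$, and so $\delta<\rho$. Now
\[
(\rho-\delta)(|K|-|L|)=\int_K(\rho-F)-\int_L(\rho-F)
=\int_{K\triangle L}|\rho-F|\ge0 .
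\]
Thus $|K|\ge|L|$, and equality holds by symmetry. So the last integral
vanishes. If $y\notin L$ or $y\in\inter L$, one of the two quadrants would
contribute a positive amount to it. Hence $y\in\partial L$.
\end{proof}

The rotation number is continuous in $\delta$, and we have seen that
$\delta<\rho<\frac12$. It is therefore irrational for uncountably many
$\delta$.

\subsection{Corners}
The maps $x^\pm$ are bi-Lipschitz and have left and right derivatives,
marked by the subscripts $l$ and $r$; see \cite{CFV}. Differentiating
$x^\pm\cdot\theta=h$ shows that
\[
(x^\pm)'=\pm r(\sigma^\pm u-\theta).
\]
Up to sign, $\sigma^\pm$ is the cotangent of the angle between the chord
and the boundary. This angle stays away from $0$ and $\pi$, and the tangent
direction is monotone. So $\sigma^\pm$ has bounded variation. By
\eqref{eq:chordmap}, $g$ is bi-Lipschitz and $\log g'$ has bounded
variation.

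Put $k^\pm=\det((x^\pm)'_l,(x^\pm)'_r)=r^2(\sigma_l^\pm-\sigma_r^\pm)$.
Then $k^\pm(\ph)\ge0$, with strict inequality exactly when $x^\pm(\ph)$ is
a corner. By \eqref{eq:chordmap},
\begin{equation}\label{eq:transport}
k^+(\ph)=g'_l(\ph)\,g'_r(\ph)\,k^-(g\ph).
\end{equation}
Moreover $2r(m'_l-m'_r)=(k^+-k^-)u$. Since $m$ is the same for both bodies,
\begin{equation}\label{eq:balance}
\frac{k_L^+}{r_L}+\frac{k_K^-}{r_K}=\frac{k_L^-}{r_L}+\frac{k_K^+}{r_K}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:plane}}
The areas are equal by Lemma~\ref{lem:area}. By Denjoy's theorem
\cite[Chapter~VI]{He}, a bi-Lipschitz circle homeomorphism with irrational
rotation number and with $\log g'$ of bounded variation is conjugate to a
rotation. In case (ii), $\mu$ therefore has full support, and $K=L$.

Let $K$ be a polygon. It suffices to prove $K\subset L$, so suppose that
$W=\{r_K>r_L\}$ is nonempty. By Lemma~\ref{lem:area}, $W$ is not the whole
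circle. For each component $I$ of $W$, the arc $x_K^+(I)$ lies outside $L$
and has its ends in $L$. It cannot be a segment, so it contains a vertex.
Hence $W$ has finitely many components.

The maps $g_K$ and $g_L$ preserve $W$ and agree at the ends of its
components. So they send $I$ onto the same component $I'$, and
\[
\begin{aligned}
D_I&=\{m(\ph)+su(\ph):\ph\in I,\ r_L<s<r_K\}\\
&=\{m(\ph)-su(\ph):\ph\in I',\ r_L<s<r_K\}
\end{aligned}
\]
are two descriptions of one component of $\inter K\setminus L$. Define a
function on $W$ by
\[
\Lambda(\ph)=\frac12\int_{\inf I}^{\ph}(r_K^2-r_L^2),\qquad\ph\in I .
\]
Since $m'$ is parallel to $u$, both parametrizations have area element
$s\,ds\,d\ph$. Thus $\Lambda(\ph)=|D_I\cap\{\ph_1<\ph\}|$ for $\ph\in I$,
and $\Lambda(\psi)=|D_I\cap\{\ph_2<\psi\}|$ for $\psi\in I'$. By
\eqref{eq:inside}, $g_L\ph_1<\ph_2<g_K\ph_1$ on $D_I$. Within $D_I$,
therefore,
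\[
\{\ph_2<g_L\ph\}\subset\{\ph_1<\ph\}\subset\{\ph_2<g_K\ph\}.
\]
Each difference contains an open set next to the segment $\{\ph_1=\ph\}$.
Hence
\begin{equation}\label{eq:lyapunov}
\Lambda(g_L\ph)<\Lambda(\ph)<\Lambda(g_K\ph),\qquad\ph\in W .
\end{equation}

Let $S\subset W$ be the set where the two sides of \eqref{eq:balance} are
positive. It is nonempty, because a vertex of $K$ lies outside $L$. Let
$\ph\in S$. If $k_K^-(\ph)>0$, move to $g_K^{-1}\ph$. Otherwise
$k_L^+(\ph)>0$, and we move to $g_L\ph$. By \eqref{eq:transport} the new
point lies in $S$, and by \eqref{eq:lyapunov} each move strictly decreases
$\Lambda$. We obtain an infinite sequence of distinct points of $S$. Only
finitely many of them have $k_K^+>0$ or $k_K^->0$. After discarding an
initial segment, the sequence is therefore $\psi_n=g_L^n\psi_0$, with
\[
k_L^+(\psi_n)=k_L^-(\psi_n)=:k_n>0 .
\]
The exterior angles of $L$ are summable, so $k_n\to0$. By
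\eqref{eq:transport},
\begin{equation}\label{eq:blowup}
(g_L^n)'_l(\psi_0)\,(g_L^n)'_r(\psi_0)=k_0/k_n\longrightarrow\infty .
\end{equation}

Let $p$ be the period of the component containing $\psi_0$. By
\eqref{eq:lyapunov}, $g_L^p$ moves every point of this component to the
left. So the iterates of the interval $J=(g_L^p\psi_0,g_L^{-p}\psi_0)$
cover each point of the circle at most twice. The variation of
$\log(g_L^n)'$ on $J$ is then at most twice the total variation of
$\log g_L'$. Consequently the one-sided derivatives of $g_L^n$ at $\psi_0$
are at most $C\,|g_L^nJ|_1/|J|_1$, which is bounded. This contradicts
\eqref{eq:blowup}. \qed

\section{Non-uniqueness for planar convex bodies}

We construct a body from which a cycle of thin crescents can be removed
without changing the liquid lines. The body will carry two congruent cycles
of this kind. Removing one or the other gives $K$ and $L$.

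In dynamical terms, two heteroclinic connections must be preserved at the
same time. Berger and Turaev \cite{BT} restore a pair of connections by
shear perturbations in a different setting, and Step~3 below uses the same
idea of correcting a periodic defect. The unperturbed solution in Step~1 is
a variant of the classical observation that $g$ and $g^{-1}$ give the same
sum $g+g^{-1}$.

\subsection{A functional equation}
A \emph{lens} is a pair $X=(g,\tilde g)$ of increasing $C^1$
diffeomorphisms of $[0,1]$ such that $g-\tilde g$ is positive on $(0,1)$
and has simple zeros at $0$ and $1$. Let $\Psi$ be a function on
$[0,1]^3\times[-1,1]^3$. For diffeomorphisms $g_j$ and functions $\eta_j$,
indexed by $j\in\mathbb Z/4$, consider the system
\begin{equation}\label{eq:E}
\eta_j'=g_j+g_{j-1}^{-1}-2\id+\Psi_j[g],
\end{equation}
where
\[
\Psi_j[g]=\Psi\bigl(\id,\,g_j,\,g_{j-1}^{-1},\,\eta_j,\,
\eta_{j+1}\circ g_j,\,\eta_{j-1}\circ g_{j-1}^{-1}\bigr).
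\]

\begin{lemma}\label{lem:lens}
Let $0<\kappa<0.01$, and let $\|\Psi\|_{C^2}$ be small enough in terms of
$\kappa$. Then there are lenses $(g_j,\tilde g_j)$ and functions $\eta_j$
with the following properties.
\begin{enumerate}[label=(\roman*)]
\item All $g_j,\tilde g_j$ are within $\kappa$ of $\id$ in $C^{1,1}$, and
$\eta_j(0)=0$, $\|\eta_j\|_{C^{1,1}}\le1$.
\item The maps $g_j$ solve \eqref{eq:E}.
\item The maps $\tilde g_j$ solve \eqref{eq:E} with the same $\eta_j$,
except that for $j=2$ the two sides may differ by a function that does not
change sign.
\end{enumerate}
\end{lemma}

\begin{proof}
For a lens $X=(g,\tilde g)$ put
\[
a(X)=g-\tilde g,\qquad b(X)=\tilde g^{-1}-g^{-1},\qquad
X^T=(\tilde g^{-1},g^{-1}).
\]
Passing to $X^T$ interchanges $a$ and $b$. We seek the four lenses in the
form $X_1^T,X_2,X_3^T,X_4$. With $r_j=\Psi_j[\tilde g]-\Psi_j[g]$, the
difference of the two systems reads
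\begin{equation}\label{eq:four}
\begin{aligned}
b(X_1)-b(X_4)&=r_1,&\qquad a(X_2)-a(X_1)&=r_2+\mu\chi_B,\\
b(X_3)-b(X_2)&=r_3,& a(X_4)-a(X_3)&=r_4 .
\end{aligned}
\end{equation}
The term $\mu\chi_B$, with $\mu\in\R$ and $\chi_B\ge0$, is the error allowed
in (iii). Until Step~4 we treat the $r_j$ as given $C^2$-small functions
vanishing at $0$ and $1$.

\smallskip\noindent\emph{Step 1: the unperturbed solution.}
Choose a large integer $M$ and put $N=1+1/M$. Let $\gamma$ be a smooth
diffeomorphism of $[0,1]$ that equals $\id$ on $[0,0.4]$, is affine with
slope $N$ on $[0.5,0.9]$, and satisfies $\|\gamma-\id\|_{C^2}=O(1/M)$. Next
choose $0<\tau\ll1/M$. Let $a^0$ be a smooth function of size $O(\tau)$ in
$C^2$ that equals $\tau$ on $[0.1,0.9]$, is positive on $(0,1)$, and has
simple zeros at the ends. The lenses
\[
X_1^0=X_4^0=(\gamma,\gamma-a^0),\qquad X_2^0=X_3^0=(\id,\id-a^0)
\]
solve \eqref{eq:four} with zero right-hand sides. We fix $M$ and $\tau$ so
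that these maps and their inverses are within $\kappa/2$ of $\id$ in $C^2$.
Put $b_i^0=b(X_i^0)$.

Write $S_\lambda f(x)=\sum_{k\in\mathbb Z}f(x+k\lambda)$. Fix smooth
functions $\chi_A,\chi_B\ge0$, supported in $(0.2,0.3)$ and $(0.6,0.7)$
respectively, with $S_\tau\chi_A=1$ and $S_{M\tau}\chi_B=1/M$. Then also
$S_\tau\chi_B=1$.

\smallskip\noindent\emph{Step 2: invariant curves, and the lenses $X_3,X_4$.}
A lens $X=(g,g-a)$ satisfies $b(X)=b$ at the point $g(x)$ if and only if
\begin{equation}\label{eq:stair}
g(x')=g(x)+a(x'),\qquad\text{where }x'=x+b(g(x)).
\end{equation}
This expresses invariance of the graph of $g$ under the area-preserving map
\[
(x,y)\longmapsto\bigl(x+b(y),\ y+a(x+b(y))\bigr).
\]
We extend $a,b$ beyond $[0,1]$ by a fixed linear operator that is bounded
in $C^1$ and in $C^2$.

For the data $(a,b)$ of a smooth lens $(g^0,\tilde g^0)$, the map acts on
the graph of $g^0$ as $(\tilde g^0)^{-1}\circ g^0$. So $(0,0)$ and $(1,1)$
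are saddles, and the graph is an unstable curve of the first and a stable
curve of the second. Compact pieces of stable and unstable curves depend
continuously on the map, both in $C^1$ and in $C^2$
\cite[Chapter~2, \S6]{PM}. Hence, for $C^2$-nearby data vanishing at $0$
and $1$, we get solutions $g^u$ on $[0,0.95]$ and $g^s$ on $[0.05,1]$ of
\eqref{eq:stair}. They satisfy $g^u(0)=0$ and $g^s(1)=1$, and they are
$C^2$-close to $g^0$.

Apply this to the data $(a^0,b_2^0+r_3)$ for $X_3$ and to
$(a^0+r_4,b_1^0-r_1)$ for $X_4$. In each case, join $g^u$ to $g^0$ by a
fixed cutoff on $[0.92,0.95]$, call the result $g$, and take the lens
$(g,g-a)$. The last equation of \eqref{eq:four} then holds. The functions
\[
b_1=b(X_4)+r_1,\qquad b_2=b(X_3)-r_3
\]
are $C^2$-close to $b_1^0,b_2^0$ and are equal to them on $[0,0.9]$.

\smallskip\noindent\emph{Step 3: the lenses $X_1,X_2$.}
It remains to find $f$ and $\mu$ such that $g^u=g^s$ for each of the two
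sets of data
\[
(a^0+f,\ b_1),\qquad(a^0+r_2+f+\mu\chi_B,\ b_2).
\]
Where $b$ is constant, \eqref{eq:stair} is a linear difference equation for
$g$. First take $f=0$ and $\mu=0$. For the second set of data, $b=\tau$ in
the middle range, so $g^s-g^u$ agrees on $[0.15,0.8]$ with a
$\tau$-periodic function $\omega_2$. For the first set, $g^u=\gamma$ on
$[0,0.8]$. Since $b=\tau/N$ over the part where $\gamma$ has slope $N$, we
have $g^s=\gamma+\omega_1\circ\gamma$ on $[0.7,0.8]$ with $\omega_1$ again
$\tau$-periodic. Both $\omega_i$ tend to $0$ in $C^2$ as the $r_j$ do.

For a small $\tau$-periodic $C^2$ function $\Phi$ of mean zero, put
\[
f=\chi_A\Phi+\chi_B(\omega_2-\mu-\Phi).
\]
This does not change $g^s$ on $[0.7,1]$. For the second set of data it adds
$S_\tau(f+\mu\chi_B)=\omega_2$ to $g^u$ on $[0.7,0.8]$. So the two curves
match, and they define $X_2$.

Now follow $g^u$ for the first set of data. For a small $\tau$-periodic
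function $F$, define $F^*$ by $\id+F^*=(\id+F)^{-1}$. On $[0.3,0.38]$ we
have $g^u=\id+\Phi$. Between the supports of $\chi_A$ and $\chi_B$ we have
$a=\tau$, and \eqref{eq:stair} says that $G=(g^u)^{-1}$ satisfies
\[
G(y+\tau)=G(y)+b_1^0(y).
\]
So does $\gamma^{-1}$. Hence $G-\gamma^{-1}$ is $\tau$-periodic there, and
it equals $\Phi^*$. Where $\gamma$ has slope $N$ this gives
$\gamma\circ G=\id+N\Phi^*$, that is,
\[
g^u=\gamma+(N\Phi^*)^*\circ\gamma\qquad\text{on }[0.52,0.6].
\]
Crossing the support of $\chi_B$ adds
$S_{\tau/N}(\chi_B(\omega_2-\mu-\Phi))$. Since $M\tau=(M+1)\tau/N$, every
$\tau$-periodic $F$ satisfies
\[
S_{\tau/N}(\chi_BF)(x)=\frac1M\sum_{k=0}^{M}F(x+k\tau/N)
=:(\mathcal TF)(\gamma(x)),\qquad x\in[0.7,0.8].
\]
This defines a $\tau$-periodic function $\mathcal TF$. Its mean is $N$
times that of $F$, and
\begin{equation}\label{eq:contract}
\|(\mathcal TF)''\|_\infty\le N^{-1}\|F''\|_\infty .
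\end{equation}
Choose $\mu$ so that $\omega_0=\omega_1-\mathcal T\omega_2+N\mu$ has mean
zero. On $[0.7,0.8]$ we obtain
\begin{equation}\label{eq:defect}
g^u-g^s=\bigl((N\Phi^*)^*-\omega_0-\mathcal T\Phi\bigr)\circ\gamma .
\end{equation}
This vanishes exactly when $\Phi$ equals
\[
\widehat\Phi=\bigl(N^{-1}(\omega_0+\mathcal T\Phi)^*\bigr)^* .
\]
For arbitrary small $\Phi$, join $g^u$ to $g^s$ by a fixed cutoff on
$[0.72,0.78]$. Call the result $g$, and put $X_1=(g,g-a^0-f)$.

\smallskip\noindent\emph{Step 4: the fixed point.}
The operation $F\mapsto F^*$ preserves mean zero, and
$\|(F^*)''\|_\infty\le(1-\|F'\|_\infty)^{-3}\|F''\|_\infty$. On periodic
functions of mean zero, $\|F''\|_\infty$ is equivalent to the $C^2$ norm.
By \eqref{eq:contract},
\[
\|\widehat\Phi''\|_\infty\le(1+o(1))
\bigl(N^{-2}\|\Phi''\|_\infty+N^{-1}\|\omega_0''\|_\infty\bigr)
\]
as $\Phi,\omega_0\to0$ in $C^2$. Since $N>1$, we can fix a small
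$\sigma>0$, and then a smaller $\sigma'>0$, so that
$\|\Phi''\|_\infty\le\sigma$ and $\|r_j\|_{C^2}\le\sigma'$ imply
$\|\widehat\Phi''\|_\infty\le\sigma$. We also arrange that the resulting
maps $g_j,\tilde g_j$ stay within $\kappa$ of $\id$ in $C^2$, and that all
$C^1$ limits of the resulting pairs are lenses.

Let $\mathcal B$ be the convex set of triples $(\Phi,r,\eta)$ with
$\Phi,r$ as above, $\eta_j(0)=0$ and $\|\eta_j\|_{C^2}\le1$. Map such a
triple to $(\widehat\Phi,\hat r,\hat\eta)$, where
$\hat r_j=\Psi_j[\tilde g]-\Psi_j[g]$ and $\hat\eta_j$ is the integral from
$0$ of the right side of \eqref{eq:E}. The $\hat r_j$ vanish at $0$ and
$1$, where $g_i=\tilde g_i$. If $\|\Psi\|_{C^2}$ is small, this map sends
$\mathcal B$ into itself. It is continuous in the $C^1$ norm, in which
$\mathcal B$ is totally bounded. By Schauder's finite-dimensional
approximation and Brouwer's theorem, there is a sequence in $\mathcal B$
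whose displacements tend to zero in $C^1$.

Pass to a subsequence along which $\mu$ converges and all the functions
above converge in $C^1$. The $C^2$ bounds become $C^{1,1}$ bounds. The
defect \eqref{eq:defect} tends to zero. So the limit satisfies \eqref{eq:E}
for $g$, and it satisfies \eqref{eq:four} with
$r_j=\Psi_j[\tilde g]-\Psi_j[g]$. This proves (i)--(iii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}
Let $\delta<\frac12$, and define $\rho\in(0,\frac12)$ by
$\delta=\rho-\sin(2\pi\rho)/(2\pi)$. This change of variable is a
diffeomorphism. For almost every $\rho$ there is a sequence of reduced
fractions $p/q$ with
\begin{equation}\label{eq:approx}
q=4n\to\infty,\qquad q^2|\rho-p/q|\to0 .
\end{equation}
Indeed, by the theorem of Duffin and Schaeffer \cite{DS}, for each $c>0$
and almost every $\rho$ the inequality $|\rho-p/q|<c/q^2$ has infinitely
many reduced solutions with $4\mid q$.

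Fix such a $\delta$, then a small $\kappa$, and then a fraction with $n$
large. Implied constants depend only on $\delta$. Put
\[
\alpha=\pi p/q,\qquad\eps=1/(2n),
\]
and let $D$ be the disc of radius $1/\cos\alpha$ centred at the origin.

\smallskip\noindent\emph{Chains of chords.}
For $j\in\mathbb Z/4$ and $x\in[0,1]$ consider the line
\[
\ell_j(x)=\{z:z\cdot\theta(2\alpha nj+\eps x)=h_j(x)\},\qquad
h_j=1+\frac{\eps^3\eta_j}{2\cos^2\alpha}.
\]
We join $\ell_j(x)$ to $\ell_{j+1}(y)$ by a \emph{chain} of points
$z_1,\dots,z_n$ on a circle of radius $1/\cos\beta$ about the origin. Here
$z_1$ is the forward intersection point of this circle with $\ell_j(x)$,
$z_n$ is the backward intersection point with $\ell_{j+1}(y)$, and
$z_{i+1}$ is obtained from $z_i$ by rotation through $2\beta$. Each segment
$[z_i,z_{i+1}]$ then touches the unit circle at its midpoint. The condition
on $\beta$ is
\[
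\arccos(h_j(x)\cos\beta)+2(n-1)\beta+\arccos(h_{j+1}(y)\cos\beta)
=2\alpha n+\eps(y-x).
\]
The left side is $2n\beta+O(\eps^3)$. By the implicit function theorem,
\[
\beta=\alpha+\eps^2(y-x)+O(\eps^4).
\]
Here and in the next two displays, the errors are smooth functions of
$x,y,\eta_j(x),\eta_{j+1}(y)$, and their derivatives obey the same bounds.
The distances from $z_1$ and $z_n$ to the points of their respective lines
nearest to the origin both have the form
\[
\tan\alpha+\frac{\eps^2(y-x)}{\cos^2\alpha}+O(\eps^3).
\]
Write the polar angle of $z_i$ as $(2nj+2i-1)\alpha+\eps s$, and write
$\|z_i\|^2=\cos^{-2}\alpha+\eps^2w$. Then
\begin{equation}\label{eq:polar}
(s,w)=\Bigl(x+\frac{2i-1}{2n}(y-x),\ \frac{2\tan\alpha}{\cos^2\alpha}(y-x)\Bigr)
+O(\eps).
\end{equation}

Given diffeomorphisms $g_j$, join $\ell_j(x)$ to $\ell_{j+1}(g_j(x))$ for
all $j$ and $x$. The chain arriving at $\ell_j(x)$ and the chain leaving it
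mark a chord on this line. Its midpoint is the point of contact with the
envelope of $\ell_j$ exactly when half the difference of the two distances
above equals $h_j'(x)/\eps$. This condition is \eqref{eq:E}, with
$\|\Psi\|_{C^2}=O(\eps)$. Take $g_j,\tilde g_j,\eta_j$ from
Lemma~\ref{lem:lens}.

\smallskip\noindent\emph{The bodies.}
As $x$ varies, the points of the chains for the $g_j$ trace $q$
\emph{outer arcs}. Those for the $\tilde g_j$ trace $q$ \emph{inner arcs}.
The map $(x,y)\mapsto(s,w)$ in \eqref{eq:polar} is an
orientation-preserving embedding. So each inner arc has the same ends as
the corresponding outer arc and lies inside it. Together they bound a
\emph{crescent}. All these arcs are graphs $w=w(s)$ over
$0\le s\le1+O(\eps)$, with $C^{1,1}$ norm $O(\kappa)$. The total area $E$
of the crescents is $O(\kappa\eps^2)$.

Since $\eta_j(0)=0$, the chains for $x=0$ have $\beta=\alpha$. As $p$ and
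$q$ are coprime, the initial points of the arcs are the vertices of a
regular $q$-gon inscribed in $D$. Add a second family of crescents,
obtained from the first by rotation through $\pi/q=\frac\pi2\eps$. The
$2q$ initial points divide the plane into congruent sectors
$0\le s\le\frac\pi2$, each containing one crescent. By \eqref{eq:approx},
\[
A:=\frac{\tan\alpha}{p/q-\delta}=|D|+o(\eps^2).
\]
In each sector, continue the outer arc to the next initial point by a
quartic polynomial $w(s)$. Choose it so that the resulting closed curve is
$C^1$ and encloses area $(A+E)/(2q)$ in each sector. The five conditions
prescribe the end values, the end slopes and the integral of $w$, and all
of these are $O(\kappa)$. So the radial function of the curve is
$O(\kappa)$-close to that of $D$ in $C^{1,1}$. For small $\kappa$, the
curve bounds a convex body $K^*$.

Let $K$ be obtained from $K^*$ by removing the crescents of the first
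family and taking the closure. Define $L$ in the same way from the second
family. The inner arcs are convex and meet the rest of the boundary in
convex corners. Thus $K$ and $L$ are distinct convex bodies of area $A$.
Both tend to a disc as $n\to\infty$.

\smallskip\noindent\emph{The liquid lines.}
Consider the chords joining successive outer arcs of the first family:
those on the lines $\ell_j(x)$, and the segments $[z_i,z_{i+1}]$. They form
$q$ one-parameter families, and each chord touches the envelope of its
family at its midpoint. By \eqref{eq:dV}, the area cut off from $K^*$ is
constant in each family. At $x=0$ the cap consists of $2p$ sectors less a
triangle of area $\tan\alpha$, so its area is $\frac pq|K^*|-\tan\alpha$.
All these chords are therefore liquid chords of $K^*$ for one density. Let
$h^*$ be the corresponding liquid-level function, and put
\[
v(\ph)=V_K(\theta(\ph),h^*(\ph)).
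\]

By \eqref{eq:dV}, $v'$ is a positive multiple of the signed distance
between the midpoints of the chords of $K$ and $K^*$. Any liquid chord of
$K^*$ outside the $q$ families has both ends in $K$, and then $v'=0$. The
lines of the $q$ families meet $K$ in the chords joining successive inner
arcs. By Lemma~\ref{lem:lens}(iii), $v'=0$ on these lines as well, except
possibly on the lines $\ell_2(x)$, where $v'$ does not change sign. Since
$v$ is periodic, it is constant.

Each removed crescent lies in exactly $p$ of the $q$ caps with $x=0$ and
outside the others. Averaging over these caps gives
\[
v=\frac pq|K|-\tan\alpha=\delta A .
\]
Thus $t_K(\cdot,\delta)=h^*$. The chords of the second family cut the same
area from $K^*$, so the same argument gives $t_L(\cdot,\delta)=h^*$.
Densities above $\frac12$ follow by passing to $1-\delta$. \qed

\section{Half-density flotation data}

Let $d\ge3$, and let $P$ and $Q$ have the same halving hyperplanes. By
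\eqref{eq:lawrence}, the common function $h$ is locally a root of a
polynomial in $t$ with rational coefficients. Near a ridge that is not
balanced this polynomial is irreducible, so $h$ determines it up to a
factor.

Fix a ridge $R$ of $P$. Let $H$ be the halving hyperplane containing it,
with unit normal $\theta_0$. Place the origin at the common centroid of
$P\cap H$ and $Q\cap H$, and denote the volumes of these sections by $S_P$
and $S_Q$. Let $E$ be the direction space of $R$. Choose the unit vector
$n\in H\cap E^\perp$ so that $x\cdot n$ is positive on $R$.

Let $\mathcal R_P$ be the set of ridges of $P$ that lie in $H$ and are
parallel to $E$. They are facets of $P\cap H$, so $\mathcal R_P$ consists
of $R$ and at most one other ridge $R'$. For $T\in\mathcal R_P$, let $p_T$
be the value of $x\cdot n$ on $T$. Then $p_{R'}<0<p_R$. The dihedral angle
at $T$ is a cone in $E^\perp$, generated by vectors $\theta_0+\lambda_1n$
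and $-\theta_0-\lambda_2n$. Its function \eqref{eq:simplicial} at
$\theta_0+sn$ is
\[
B_T(s)=\frac{-\kappa_T}{(1+\lambda_1s)(1+\lambda_2s)},\qquad
\kappa_T=|\lambda_1-\lambda_2| .
\]
We have $\lambda_1<\lambda_2$ for $R$, and the reverse inequality for $R'$.
So the two ridges have the same set $\{\lambda_1,\lambda_2\}$ only if their
angles are opposite. If $R'$ exists and $R$ is not balanced, the quotient
$B_{R'}/B_R$ therefore has a simple zero or a simple pole.

Fix a generic vector $u\in H$. Since $h(\theta_0+\eps u)=o(\eps)$, the set
$X$ of vertices of $P$ submerged in the direction $\theta_0+\eps u$ is the
same for all small $\eps>0$. It consists of the vertices with
$v\cdot\theta_0>0$ and the vertices in $H$ with $v\cdot u>0$. Write
$\theta=\theta_0+sn+\zeta$ with $\zeta\in E$, and put
\[
W_P(s,\zeta;t)=\sum_{v\in X}A_v(\theta)(v\cdot\theta-t)^d-\frac{d!}2|P|_d,
\qquad
a_T(\zeta)=\sum_{v\in X\cap T}A_v^T(\zeta).
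\]
Here $A_v^T$ is the function of the cone of $T$ at $v$. Thus $a_T$ is
homogeneous of degree $2-d<0$, and all its poles are simple. Define
$\mathcal R_Q$, $W_Q$ and the quantities for $T\in\mathcal R_Q$ in the same
way, with the same $u$.

\begin{lemma}\label{lem:ridge}
Suppose that $R$ is not balanced and $a_R\ne0$. Then $Q$ has a ridge $T$
with the same affine hull as $R$, and
\begin{equation}\label{eq:ridge}
\frac{\kappa_R\,a_R}{S_P}=\frac{\kappa_T\,a_T}{S_Q}.
\end{equation}
\end{lemma}

\begin{proof}
We first establish two limits, as $z\to0$:
\begin{align}
z^{d-2}\,W_P(s,z\zeta;t)&\longrightarrow
\sum_{T\in\mathcal R_P}a_T(\zeta)B_T(s)(p_Ts-t)^d,\label{eq:lim1}\\
z^{2-d}\,W_P(z^{d-2},z^{d-1}\zeta;z^{d-2}t)&\longrightarrow
-d!\,S_P\,(t+\Pi_P),\label{eq:lim2}
\end{align}
where
\[
\Pi_P=\frac1{d!\,S_P}\sum_{T\in\mathcal R_P}\kappa_T\,a_T(\zeta)(p_T-t)^d .
\]
Subdivide the cone at each vertex $v$ barycentrically, using a generic
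vector in the relative interior of each face. Such a vector lies in $E$, or
in $H$, only if its face does. So each simplicial cone has at most $d-2$
generators in $H$. It has $d-2$ generators in $E$ exactly when its flag
contains a ridge $T$ parallel to $E$. By \eqref{eq:simplicial},
$z^{d-2}A_v(\theta_0+sn+z\zeta)$ tends to $A_v^T(\zeta)$ times the function
of the dihedral angle if $v$ lies on such a ridge, and to $0$ otherwise. If
$T\not\subset H$, then $X$ contains all vertices of $T$ or none, and the
contribution of $T$ vanishes. This proves \eqref{eq:lim1}.

For \eqref{eq:lim2}, consider first the vertices with $v\cdot\theta_0>0$,
together with the constant term. Their sum equals $d!(V_P-\frac12|P|_d)$
near $(\theta_0,t)$ for each small $t>0$. Its coefficients are therefore
analytic at $\theta_0$. By \eqref{eq:dV} and the choice of the origin, it
equals $-d!\,S_Pt$ plus terms of second order in $(s,\zeta,t)$. Next let
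$v\in X\cap H$. A simplicial cone at $v$ with $j$ generators in $E$ and $k$
generators in $H\setminus E$ contributes $O(z^e)$ to the left side of
\eqref{eq:lim2}, where
\[
e=(d-1)(d-2)-j(d-1)-k(d-2).
\]
Since $j+k\le d-2$, we have $e>0$ unless $j=d-2$. The cones with $j=d-2$
contribute $A_v^T(\zeta)B_T(0)(p_T-t)^d$ in total. This proves
\eqref{eq:lim2}. Both limits hold for $Q$ as well.

We claim that $W_P$ is irreducible of degree $d$ in $t$ over $\R(s,\zeta)$.
By Gauss's lemma for the valuation at $z=0$, it is enough that one of the
two limits be irreducible of degree $d$. Suppose first that $R'$ does not
exist or that $a_{R'}=0$. In the variable $y=p_R-t$, the limit
\eqref{eq:lim2} is proportional to
\[
y^d+\frac{d!\,S_P}{\kappa_R\,a_R}(p_R-y).
\]
The function $a_R$ is nonzero and has negative degree, so it has a simple
pole. Eisenstein's criterion applies at that pole. Suppose next that
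$a_{R'}\ne0$. The limit \eqref{eq:lim1} has degree $d$, because
$B_{R'}/B_R$ is not constant. In the variable
$y=(p_Rs-t)/(p_{R'}s-t)$ its equation becomes
\[
y^d+\frac{a_{R'}(\zeta)B_{R'}(s)}{a_R(\zeta)B_R(s)}=0 .
\]
Eisenstein's criterion, for $y$ or $1/y$, applies at a simple zero or pole
of $B_{R'}/B_R$. This proves the claim.

The polynomials $W_P$ and $W_Q$ have the common root $h$ on an open set of
directions, and $\deg W_Q\le d$. Hence they are proportional. So are their
limits $t+\Pi_P$ and $t+\Pi_Q$. Viewing polynomials in $t$ as vectors, we
obtain
\[
t\wedge(\Pi_Q-\Pi_P)+\Pi_P\wedge\Pi_Q=0 .
\]
The two terms have different degrees of homogeneity in $\zeta$, so each
vanishes. Thus $\Pi_Q=\Pi_P+\mu(\zeta)t$ and $\mu\,\Pi_P\wedge t=0$. Since
$a_R\ne0$ and $p_R\ne p_{R'}$, the coefficients of $t^d$ and $t^{d-1}$ in
$\Pi_P$ do not both vanish. As $d\ge3$, it follows that $\mu=0$ and
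$\Pi_P=\Pi_Q$. This identity involves at most four distinct powers
$(p-t)^d$, and these are linearly independent for $d\ge3$. Comparing the
coefficients of $(p_R-t)^d$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $R$ be a ridge of $P$ that is not balanced. Its affine hull does not
contain the origin. So every affine function on it has the form
$x\mapsto x\cdot u$ with $u\in H$. Choose $u$ so that $X\cap R$ is a single
vertex. Then $a_R\ne0$, and Lemma~\ref{lem:ridge} gives a ridge $T$ of $Q$
with the same affine hull.

If $R\not\subset T$, some vertex $v$ of $\operatorname{conv}(R\cup T)$ is a
vertex of $R$ outside $T$. Choose $u$ so that $v$ is the only submerged
vertex of $R$ and no vertex of $T$ is submerged. Then $a_R\ne0=a_T$,
contrary to \eqref{eq:ridge}. Hence $R\subset T$.

Now suppose that no ridge of $P$ is balanced. Then $P\subset Q$. Each facet
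of a ridge $R$ lies in a second ridge of $P$, hence in a ridge of $Q$ other
than $T$. So the relative boundary of $R$ lies in that of $T$, and $R=T$.
Thus $a_R=a_T$, and \eqref{eq:ridge} gives
\[
\kappa_R/S_P=\kappa_T/S_Q ,
\]
where $\kappa_R$ refers to the angle of $P$ and $\kappa_T$ to that of $Q$.
The inclusion $P\subset Q$ gives $S_P\le S_Q$. It also shows that the
interval $[\lambda_1,\lambda_2]$ for $Q$ is contained in the one for $P$,
so $\kappa_R\ge\kappa_T$. Equality must hold, and the two dihedral angles
coincide. This is true at every ridge, so every facet hyperplane of $P$
supports $Q$. Hence $P=Q$.
\end{proof}

\end{document}
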